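\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bone}{\mathbf 1}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dspec}{\operatorname{spec}_{\D}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the distance spectra of halved cubes, Doob graphs,\\ and double odd graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance spectrum of a connected graph is the multiset of eigenvalues of its matrix of distances. Aalipour et al.\ found this spectrum for halved cubes, Doob graphs, and double odd graphs, the last three infinite families of distance regular graphs with one positive distance eigenvalue that remained to be treated. We prove all three formulas by one elementary argument. The vertices are labeled by vectors of signs, and the spectrum is read from the Gram matrix of the coordinates. This matrix is scalar for the first two families and is a combination of the identity and all ones matrices for the third. No previously known graph spectrum is used.
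\end{abstract}

\section{Introduction}\label{sintro}

For a connected graph $G$, write $\dist(u,v)$ for the least number of edges in a path from $u$ to $v$. These numbers are the entries of the \emph{distance matrix} $\D(G)$, whose eigenvalues make up the \emph{distance spectrum} $\dspec(G)$. The subject began with the work of Graham and Pollak \cite{GP71} on addressing the nodes of a network, and is surveyed in \cite{AH14,HR21}.

Koolen and Shpectorov \cite{KS94} listed the distance regular graphs with exactly one positive distance eigenvalue. The main result of Aalipour et al.\ \cite[Theorems 3.4, 3.8, and 3.13]{A16} finishes the calculation of the distance spectra on that list by treating three families, each in a different way. For halved cubes, the hypercube eigenvectors are tested in three cases, with the help of six binomial identities. For Doob graphs, a computer calculation for the Shrikhande graph is combined by induction with Indulal's results on cartesian products and Hamming graphs \cite{I09}. For double odd graphs, an analysis of even and odd paths in Kneser graphs and a lemma on block matrices reduce the problem to the distance spectrum of a Johnson graph, which is taken from \cite{AP15}.

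The closest later work we know is by Koolen, Abdullah, Gebremichel, and Hayat \cite[Theorem 4.7 and Remark 4.8]{KAGH23}. For halved cubes and Doob graphs of diameter at least $3$, among others, they show that $\D(G)$ is a combination of the all ones matrix and one primitive idempotent of the Bose--Mesner algebra. To obtain the spectrum this way, one needs the intersection numbers, the standard sequence and multiplicity of an adjacency eigenvalue, and the sum of the distances from a vertex. Double odd graphs have four distinct distance eigenvalues, so their distance matrices do not have this form.

In Section \ref{slabel} we prove one lemma about labelings by signs, and in Section \ref{sfam} we deduce the three spectra from it and from the definitions of the graphs. The proofs use no distance regularity, adjacency eigenvalues, or machine computation. A binomial sum occurs only in Remark \ref{rcompare}, where our closed form for double odd graphs is converted to the expression in \cite{A16}.

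The ingredients are classical. Our labelings are scale embeddings into hypercubes, which these graphs are known to have; see \cite{DL97,KS94,S93}. The passage from distances to a Gram matrix goes back to Schoenberg \cite{S35} (see also \cite[Theorem 6.2.18]{DL97}), and addresses are used to study the inertia and rank of $\D(G)$ in \cite{GP71,GW85}. Comparing $XX^T$ with $X^TX$ is familiar from Bose's proof of Fisher's inequality \cite{B49}, and Lemma \ref{lshri} uses the Gray map of coding theory \cite{HKCSS94}. The contribution of this note is the observation that, for all three families, $X^TX$ can be found by inspection and gives the whole spectrum.

We close this section by fixing notation. Graphs are finite, simple, and connected, and $n\ge2$ is the number of vertices. The symbols $I$, $J$, and $\bone$ stand for the identity matrix, the all ones matrix, and the all ones vector of the size required. We write $[N]=\{1,\dots,N\}$, and $S\Delta T$ is the symmetric difference of $S$ and $T$. In a spectrum, $\theta^{(k)}$ means $k$ copies of $\theta$.

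\section{Sign labelings}\label{slabel}

A \emph{sign labeling} of $G$ of \emph{length} $N$ and \emph{scale} $\lambda>0$ assigns to each vertex a label in $\{\pm1\}^N$ so that the labels of any $u$ and $v$ differ in exactly $\lambda\dist(u,v)$ positions. We identify the labeling with the $n\times N$ matrix $X$ whose rows are the labels.

\begin{lem}\label{lgram}
Let $X$ be a sign labeling of $G$ of length $N<n$ and scale $\lambda$. If $X^T\bone=0$ and $\spec(X^TX)=\{\gamma_1,\dots,\gamma_N\}$, then
\[
\dspec(G)=\left\{\frac{nN}{2\lambda},\ 0^{(n-N-1)},\ -\frac{\gamma_1}{2\lambda},\dots,-\frac{\gamma_N}{2\lambda}\right\}.
\]
\end{lem}

\begin{proof}
Two labels that differ in $h$ positions have inner product $N-2h$, so
\begin{equation}\label{egram}
2\lambda\,\D(G)=NJ-XX^T.
\end{equation}
The matrices $XX^T$ and $X^TX$ have the same nonzero eigenvalues with the same multiplicities, so $\spec(XX^T)=\{\gamma_1,\dots,\gamma_N,0^{(n-N)}\}$. Since $XX^T\bone=0$, we can extend $\bone$ to an orthogonal basis of eigenvectors of $XX^T$. The matrix $NJ$ multiplies $\bone$ by $nN$ and annihilates the other basis vectors, and the result follows from \eqref{egram}.
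\end{proof}

Call a sign labeling \emph{pairwise independent} if the entries in the label of a uniformly random vertex are pairwise independent and each has mean $0$. For $N\ge2$ this says that any two columns of $X$ show the four sign patterns equally often, that is, $X$ is an orthogonal array of strength $2$.

\begin{cor}\label{cind}
If $G$ has a pairwise independent sign labeling of length $N$ and scale $2$, then
\[
\dspec(G)=\left\{\frac{nN}4,\ 0^{(n-N-1)},\ \left(-\frac n4\right)^{(N)}\right\}.
\]
\end{cor}

\begin{proof}
Each entry of a random label has mean $0$, as does the product of any two distinct entries. Thus $\bone$ and the $N$ columns of $X$ are mutually orthogonal. Hence $N<n$, $X^T\bone=0$, and $X^TX=nI$, and Lemma \ref{lgram} applies.
\end{proof}

\section{Distance spectra of the three families}\label{sfam}

The \emph{sign vector} of a set $S\subseteq[N]$ has entry $-1$ in the positions belonging to $S$ and $+1$ elsewhere. The sign vectors of $S$ and $T$ differ in $|S\Delta T|$ positions.

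\subsection{Halved cubes}\label{sshalf}

The vertices of the \emph{halved cube} $\frac12Q_d$ are the $2^{d-1}$ subsets of $[d]$ of even size, and $S$ is joined to $T$ when $|S\Delta T|=2$. The next formula is stated in \cite{A16} for $d\ge4$.

\begin{thm}\label{thalf}
For $d\ge3$,
\[
\dspec(\tfrac12Q_d)=\left\{d2^{d-3},\ 0^{(2^{d-1}-d-1)},\ (-2^{d-3})^{(d)}\right\}.
\]
\end{thm}

\begin{proof}
A step changes the membership of two elements, and any two may be chosen, so $\dist(S,T)=\frac12|S\Delta T|$. The sign vectors therefore form a labeling of scale $2$. Any $d-1$ signs can be prescribed freely, and parity then determines the remaining one. As $d-1\ge2$, the labeling is pairwise independent. Apply Corollary \ref{cind} with $n=2^{d-1}$ and $N=d$.
\end{proof}

\subsection{Doob graphs}\label{ssdoob}

The \emph{Shrikhande graph} has vertex set $\Z_4^2$, with two vertices joined when their difference is $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$. The \emph{Doob graph} $D(m,d)$ is the cartesian product with $m$ factors equal to the Shrikhande graph and $d$ factors equal to $K_4$. Thus a vertex has one coordinate in each factor, and a step moves a single coordinate along an edge. In particular, the distance between two vertices is the sum of the distances between their coordinates.

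\begin{lem}\label{lshri}
The Shrikhande graph has a pairwise independent sign labeling of length $6$ and scale $2$.
\end{lem}

\begin{proof}
The map $(x,y)\mapsto(x,-y,y-x)$ identifies the vertices with the triples $(a,b,c)\in\Z_4^3$ of sum $0$. Two triples are adjacent when their difference is a permutation of $(1,-1,0)$. Label $(a,b,c)$ by $(g(a),g(b),g(c))$, where $g$ is the Gray map
\[
g(0)=(1,1),\qquad g(1)=(1,-1),\qquad g(2)=(-1,-1),\qquad g(3)=(-1,1).
\]
Changing $a$ by $\pm1$ changes one sign of $g(a)$, and changing $a$ by $2$ changes both. Up to order and overall sign, the $15$ nonzero differences of vertices are the following.
\[
\begin{array}{l|c|c|c}
\text{difference}&\text{number}&\text{distance}&\text{signs changed}\\ \hline
(1,-1,0)&6&1&2\\
(2,2,0)=(1,-1,0)+(1,-1,0)&3&2&4\\
(1,1,2)=(1,0,-1)+(0,1,-1)&6&2&4
\end{array}
\]
So the labeling has scale $2$. Any two of $a,b,c$ can be prescribed freely and determine the third. Since $g$ is a bijection onto $\{\pm1\}^2$, the corresponding four signs are uniformly distributed on $\{\pm1\}^4$. Every pair of positions lies among four such positions, which gives pairwise independence.
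\end{proof}

\begin{thm}\label{tdoob}
For $m,d\ge0$, not both zero,
\[
\dspec(D(m,d))=\left\{3(2m+d)4^{2m+d-1},\ 0^{(4^{2m+d}-6m-3d-1)},\ (-4^{2m+d-1})^{(6m+3d)}\right\}.
\]
\end{thm}

\begin{proof}
Label each Shrikhande factor as in Lemma \ref{lshri} and each factor $K_4=\frac12Q_3$ as in the proof of Theorem \ref{thalf}. Label a vertex of the product by concatenating the labels of its coordinates. Distances add, so the scale is still $2$. The coordinates of a random vertex are independent and uniform, so the labeling is still pairwise independent. Apply Corollary \ref{cind} with $n=4^{2m+d}$ and $N=6m+3d$.
\end{proof}

\subsection{Double odd graphs}\label{ssodd}

The \emph{double odd graph} $DO(r)$ has as vertices the subsets of $[2r+1]$ of size $r$ or $r+1$, with $S$ joined to $T$ when $|S\Delta T|=1$. Let $c_r=\frac1{2r+1}\binom{2r+1}r=\frac1{r+1}\binom{2r}r$ be the $r$th Catalan number.

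\begin{thm}\label{todd}
For $r\ge1$, the distance in $DO(r)$ is $\dist(S,T)=|S\Delta T|$, and
\[
\dspec(DO(r))=\left\{(2r+1)^2c_r,\ 0^{\left(2\binom{2r+1}r-2r-2\right)},\ \bigl(-(2r+2)c_r\bigr)^{(2r)},\ -c_r\right\}.
\]
\end{thm}

\begin{proof}
Put $N=2r+1$, so that $n=2Nc_r>N$. Let $S\ne T$ be vertices. If $|S|=r$, there is an element of $T\setminus S$ to add to $S$; if $|S|=r+1$, there is an element of $S\setminus T$ to remove. Either step lowers $|S\Delta T|$ by one, and no step lowers it by more. Hence $\dist(S,T)=|S\Delta T|$, and the sign vectors form a labeling $X$ of scale $1$.

The vertex set is closed under complementation, so $X^T\bone=0$. It is also invariant under permutations of $[N]$, so the off-diagonal entries of $X^TX$ have a common value $t$; the diagonal entries equal $n$. Every row of $X$ sums to $\pm1$, and therefore
\[
n=\|X\bone\|^2=Nn+N(N-1)t.
\]
Thus $t=-n/N=-2c_r$ and $X^TX=2c_r\bigl((N+1)I-J\bigr)$. This matrix has eigenvalue $2c_r$ on $\bone$ and eigenvalue $2(N+1)c_r$ on the $(N-1)$-dimensional space $\bone^\perp$. Apply Lemma \ref{lgram} with $\lambda=1$.
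\end{proof}

\begin{rem}\label{rcompare}
In \cite[Theorem 3.8]{A16} the two negative eigenvalues are written as $-2s/r$ and $4s-(2r+1)\binom{2r+1}r$, where $s=\sum_{j=0}^r j\binom rj\binom{r+1}j$. Vandermonde's identity gives
\[
s=r\sum_{j=1}^r\binom{r-1}{r-j}\binom{r+1}j=r\binom{2r}r=r(r+1)c_r,
\]
so these numbers are $-(2r+2)c_r$ and $-c_r$, as in Theorem \ref{todd}.

That theorem also expresses $\D(DO(r))$ in terms of the distance matrix $D$ of the Johnson graph on the $r$-subsets of $[2r+1]$. A step in the Johnson graph exchanges one element for another, so $D_{ST}=\frac12|S\Delta T|$. List the $r$-sets first and then their complements in the same order. Since $|\overline S\Delta\overline T|=|S\Delta T|$ and $|S\Delta\overline T|=2r+1-|S\Delta T|$, the distance formula in Theorem \ref{todd} gives this expression too:
\[
\D(DO(r))=\begin{bmatrix}2D&(2r+1)J-2D\\(2r+1)J-2D&2D\end{bmatrix}.
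\]
\end{rem}

\begin{ex}
The graph $DO(1)$ is the $6$-cycle, and $c_1=1$ gives the distance spectrum $\{9,0^{(2)},(-4)^{(2)},-1\}$. The graph $DO(2)$ is the Desargues graph, and $c_2=2$ gives $\{50,0^{(14)},(-12)^{(4)},-2\}$.
\end{ex}

\begin{rem}
Equation \eqref{egram} also supplies eigenvectors. For halved cubes and Doob graphs, the columns of $X$ are an orthogonal basis of the eigenspace of the negative eigenvalue. For $DO(r)$, the sum of the columns is an eigenvector for $-c_r$, and the differences of columns span the eigenspace of $-(2r+2)c_r$.
\end{rem}

\end{document}
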